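\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Connected colorings of complete $p$-graphs without tricolored $(p+1)$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider edge-colorings of the complete $p$-graph on $n$ vertices in which every $p+1$ vertices span at most two colors.
As a hypergraph extension of Gallai's theorem, Leader and Tan conjectured that, for large $n$, no such $3$-coloring has all its color classes connected. Here connectedness is taken with respect to $(p-1)$-sets.
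We disprove this conjecture for every $p\ge3$.
When $p=3$, there is a counterexample for every $n\ge20$.
More generally, for all $p\ge3$, $k\ge1$ and $n\ge2p^k$, we construct such a coloring with $k$ connected color classes, each of minimum codegree linear in $n$.
Since $n\ge2^k+p-2$ is necessary, the largest possible number of colors is $\Theta(\log n)$ for every fixed $p\ge3$, whereas it is two for graphs.
\end{abstract}

\section{Introduction}

Forbidding a small rainbow configuration can place strong global restrictions on an edge-coloring.
The basic example is the triangle.
An edge-coloring of a complete graph with no rainbow triangle is called a {\it Gallai coloring}, and such colorings have the following structure.

\begin{theorem}[Gallai \cite{gallai}; see also \cite{GS}]\label{thm:gallai}
For every Gallai coloring of a complete graph with at least two vertices, the vertex set has a partition into at least two nonempty parts such that all edges between any two given parts have the same color, and at most two colors occur between the parts.
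\end{theorem}

In particular, at most two color classes of a Gallai coloring are connected and spanning.
This paper concerns the corresponding statement for hypergraphs.

Let $K_n^{(p)}$ denote the complete $p$-uniform hypergraph, or $p$-graph, on $n$ vertices.
A $p$-graph is a {\it covering} if every $(p-1)$-set of vertices lies in an edge.
It is {\it connected} if for any two $(p-1)$-sets $S,S'$ there are edges $E_1,\dots,E_m$ with $S\subseteq E_1$, $S'\subseteq E_m$ and $|E_j\cap E_{j+1}|=p-1$ for all $j<m$.
Thus a connected $p$-graph is a covering with a single tight component.
An edge-coloring of $K_n^{(p)}$ is {\it covering}, or {\it connected}, if every color class has that property as a $p$-graph on all $n$ vertices.
A $(p+1)$-set is {\it tricolored} if its $p$-subsets receive at least three colors.

Leader and Tan \cite{LT} examined several possible extensions of Gallai's theorem and ruled out the following ones.

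\begin{theorem}[Leader and Tan \cite{LT}]\label{thm:LT}
Let $k\ge1$. Each of the following exists for some $n$.\\
(i) A connected $k$-coloring of $K_n^{(3)}$ in which no $4$-set spans four colors.\\
(ii) A covering $k$-coloring of $K_n^{(3)}$ with no tricolored $4$-set.\\
(iii) A covering $3$-coloring of $K_n^{(4)}$ with no tricolored $5$-set.
\end{theorem}

Their constructions for (i) and (ii) square the number of vertices for each new color, and they left open the analogue of (iii) for $p\ge5$.
As the right generalization of Gallai's theorem they proposed the following, first for $p=3$ and then for all $p$.

\begin{conjecture}[Leader and Tan {\cite[Conjectures 3.4 and 4.3]{LT}}]\label{conj}
If $n$ is sufficiently large, then every connected $3$-coloring of $K_n^{(p)}$ has a tricolored $(p+1)$-set.
\end{conjecture}

Our first result disproves the conjecture for triple systems.

\begin{theorem}\label{thm:three}
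For every $n\ge20$, there is a connected $3$-coloring of $K_n^{(3)}$ with no tricolored $4$-set.
\end{theorem}

One might hope to save the conjecture by raising the uniformity, by using more colors, or by asking each color class to have large minimum codegree.
Our main result shows that it fails even with all three changes.

\begin{theorem}\label{thm:main}
Let $n\ge p\ge3$ and $k\ge1$.\\
(i) If $n\ge2p^k$, then there is a connected $k$-coloring of $K_n^{(p)}$ with no tricolored $(p+1)$-set in which every $(p-1)$-set lies in at least
\[
\floor{\frac{n}{2p^{k-1}}}-p+1
\]
edges of each color.\\
(ii) If a $k$-coloring of $K_n^{(p)}$ has no tricolored $(p+1)$-set and every $(p-1)$-set lies in at least $d\ge1$ edges of each color, then
\[
n-p+2\ge\max\{2^k,\ 2^{k-1}d+1\}.
\]
\end{theorem}

By (ii), both the number of vertices and the codegree in (i) must depend exponentially on $k$.
Part (i) also contains all three parts of Theorem~\ref{thm:LT} and settles the covering problem for $p\ge5$.
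Write $\kappa_p(n)$ for the maximum number of colors in a connected coloring of $K_n^{(p)}$ with no tricolored $(p+1)$-set.
Conjecture~\ref{conj} predicts $\kappa_p(n)\le2$ for large $n$.

\begin{corollary}\label{cor}
If $p\ge3$ and $n\ge2p$, then
\[
\floor{\log_p(n/2)}\le\kappa_p(n)\le\log_2(n-p+2).
\]
\end{corollary}

Our starting point is the work of Chi and Yuan \cite{CY} on the anti-Ramsey number of $F_4=\{abc,abd,bcd\}$.
A $4$-set is tricolored exactly when it contains a rainbow $F_4$.
They bound the number of colors by applying Gallai partitions to link graphs, and we do the same for (ii).
Their constructions color the blocks of a partial Steiner system independently and give the remaining triples a background color.
Since no two blocks share a pair, no $4$-set contains edges from two blocks.
They gain further colors by applying this idea twice, to the lines and the planes of a binary projective space.

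We apply the same idea in many layers.
Ordinary Steiner systems are unsuitable for this: by Fisher's inequality each layer roughly squares the number of vertices, and the colors used in the blocks are not connected.
We therefore replace the blocks by just $p$ families of edges whose shadows partition the $(p-1)$-sets.
For $p=3$ these families form a known cyclic example with no spanning tight component (see \cite[Section 1.2]{ILMPS}), and for general $p$ we obtain them from the cycle lemma \cite{DM,spitzer}.
We also color sets with fewer than $p$ vertices.
This allows us to join two copies of the construction so that every color becomes connected.

Section~\ref{sec:lem} sets up the tools.
We prove Theorem~\ref{thm:three} in Section~\ref{sec:three}, and Theorem~\ref{thm:main} and Corollary~\ref{cor} in Section~\ref{sec:main}.
Section~\ref{sec:end} notes a stronger hypothesis under which the conjecture holds and poses two problems.

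\section{Definitions and Lemmas}\label{sec:lem}

Fix $p\ge3$.
We write $S+x$ for $S\cup\{x\}$, $S-x$ for $S\setminus\{x\}$, and $\ZZ_p$ for the integers modulo $p$.

Choose an irrational $\varepsilon$ with $0<\varepsilon<1/(p(p-1))$, and put
\[
w_0=\frac1p-(p-1)\varepsilon,\qquad w_j=\frac1p+\varepsilon\quad\text{for }j\in\ZZ_p\setminus\{0\}.
\]
For $I\subseteq\ZZ_p$, let $w(I)=\sum_{j\in I}w_j$.
Then $w(\ZZ_p)=1$, the number $w(I)$ is irrational for every nonempty proper subset $I$, and
\begin{equation}\label{eq:w}
0<w_j<\frac1{p-1}\qquad\text{for all }j.
\end{equation}
For $b\in\ZZ_p$, a {\it $b$-arc} is a set $\{b,b-1,\dots,b-\ell+1\}$ with $1\le\ell\le p-1$.
The shortest $b$-arc is $\{b\}$ and the longest is $\ZZ_p\setminus\{b+1\}$.

Let $X$ be a finite set partitioned into parts $X_j$, $j\in\ZZ_p$.
For $S\subseteq X$ and $I\subseteq\ZZ_p$, write $S(I)=\sum_{j\in I}|S\cap X_j|$.

\begin{definition}
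A nonempty set $S\subseteq X$ has {\it leader} $b$ if
\[
S(I)>w(I)|S|\qquad\text{for every $b$-arc }I.
\]
A set $E\subseteq X$ with $|E|\ge2$ is {\it $b$-active} if
\[
E(I)>1+w(I)(|E|-1)\qquad\text{for every $b$-arc }I.
\]
It is {\it active} if it is $b$-active for some $b$.
\end{definition}

For example, when $p=3$, the $b$-active triples are those inside $X_b$ and those with two vertices in $X_b$ and one in $X_{b-1}$.
The next lemma shows that the family of $b$-active sets behaves like a block of a Steiner system.
The existence and uniqueness of the leader is the cycle lemma.

\begin{lemma}\label{lem:cycle}
The following statements hold.\\
(i) Every nonempty $S\subseteq X$ has exactly one leader $b$. The set $S$ meets $X_b$, and if $|S|\le p-1$, then it is disjoint from $X_{b+1}$.\\
(ii) If $E$ is $b$-active, then $|E\cap X_b|\ge2$, and $E$ and all sets $E-x$ with $x\in E$ have leader $b$. Every subset of $X_b$ with at least two vertices is $b$-active.\\
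(iii) Suppose that $S$ has leader $b$ and $|S|\le p-1$. If $x\in X_b\setminus S$, then $S+x$ is $b$-active. If $x\in X_{b+1}$, then $S+x$ is not active.\\
(iv) Let $T\subseteq X$ with $|T|\ge3$. There is at most one $b$ for which one of the sets $T$ and $T-x$, $x\in T$, is $b$-active. If $T-x$ is $b$-active for some $x\in T\cap X_b$, then all of these sets are $b$-active.
\end{lemma}

\begin{proof}
(i) The numbers $|S\cap X_j|-w_j|S|$ sum to zero, so there is a function $f\colon\ZZ_p\to\mathbb R$ with
\[
f(j)-f(j-1)=|S\cap X_j|-w_j|S|\qquad\text{for all }j.
\]
For $b'\ne b$ and $I=\{b'+1,\dots,b\}$, we have $f(b)-f(b')=S(I)-w(I)|S|$.
This is nonzero, because $w(I)$ is irrational.
Hence $f$ has a unique maximum, and $b$ is a leader exactly when the maximum is attained at $b$.
The shortest $b$-arc gives $|S\cap X_b|>0$.
If $|S|\le p-1$, then the longest $b$-arc and \eqref{eq:w} give $|S\cap X_{b+1}|<w_{b+1}|S|<1$.

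(ii) The shortest $b$-arc gives $|E\cap X_b|>1$.
For every $b$-arc $I$ we have $w(I)<1$, and hence
\[
E(I)>1+w(I)(|E|-1)>w(I)|E|,\qquad (E-x)(I)\ge E(I)-1>w(I)(|E|-1).
\]
For the last assertion, if $E\subseteq X_b$ and $|E|\ge2$, then $E(I)=|E|>1+w(I)(|E|-1)$.

(iii) If $x\in X_b\setminus S$, then $(S+x)(I)=1+S(I)>1+w(I)|S|$ for every $b$-arc $I$.
Now let $x\in X_{b+1}$, so that $x\notin S$ by (i).
If $S+x$ were $b'$-active, then $S$ would have leader $b'$ by (ii), and so $b'=b$.
However, for the longest $b$-arc $I$, inequality \eqref{eq:w} gives
\[
(S+x)(I)=|S|<1+(1-w_{b+1})|S|=1+w(I)|S|.
\]

(iv) Put $t=|T|$.
If one of the listed sets is $b$-active, then $T(I)>1+w(I)(t-2)$ for every $b$-arc $I$.
Suppose that this holds for distinct $b$ and $b'$.
The $b$-arc $I=\{b'+1,\dots,b\}$ and the $b'$-arc $J=\{b+1,\dots,b'\}$ partition $\ZZ_p$, so
\[
t=T(I)+T(J)>2+(t-2),
\]
a contradiction.
Finally, suppose that $T-x$ is $b$-active with $x\in T\cap X_b$.
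Then $T(I)>2+w(I)(t-2)$ for every $b$-arc $I$.
This gives $(T-y)(I)>1+w(I)(t-2)$ for all $y\in T$, and also $T(I)>1+w(I)(t-1)$.
\end{proof}

We next define the objects on which the induction will run.
For a set $T$ with $3\le|T|\le p+1$, let $\cD(T)$ consist of the sets $T-x$ with $x\in T$, together with $T$ itself if $|T|\le p$.
For a set $E$ with $2\le|E|\le p$, the {\it faces} of $E$ are the sets $E-x$ with $x\in E$, together with $E$ itself if $|E|\le p-1$.
One should think of $E$ as the part of an edge that lies in $X$.
Its faces are then the parts in $X$ of the $(p-1)$-subsets of that edge.

\begin{definition}\label{def:graded}
Let $k,d\ge1$ and let $X$ be a finite set with $|X|\ge p$.
Let $c$ assign a color in $[k]$ to every $E\subseteq X$ with $2\le|E|\le p$.
For $i\in[k]$, let $\sim_i$ be the smallest equivalence relation on the sets $S\subseteq X$ with $1\le|S|\le p-1$ under which any two faces of a set of color $i$ are equivalent.
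We call $c$ a {\it graded $(k,d)$-coloring} of $X$ if the following hold.
\begin{itemize}
\item[(G1)] For every $T\subseteq X$ with $3\le|T|\le p+1$, the members of $\cD(T)$ receive at most two colors.
\item[(G2)] For every $i\in[k]$ and $S\subseteq X$ with $1\le|S|\le p-1$, at least $d$ vertices $x\in X\setminus S$ satisfy $c(S+x)=i$.
\item[(G3)] For every such $i$ and $S$, there is a vertex $x\in X$ with $S\sim_i\{x\}$.
\end{itemize}
\end{definition}

Our last lemma concerns graphs.
The bound $2^k$ in it is known (see Erd\H{o}s and Tuza \cite{ET}), and the same induction gives both bounds.

\begin{lemma}\label{lem:degree}
Let $k,d\ge1$. Suppose that in a Gallai coloring of $K_N$ there are $k$ colors, each of which appears on at least $d$ edges at every vertex.
Then $N\ge\max\{2^k,2^{k-1}d+1\}$.
\end{lemma}

\begin{proof}
We use induction on $k$.
Clearly $N\ge kd+1$.
If $k=2$, then $N\ne3$, since a triangle that is not rainbow has a vertex incident with only one color.
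This settles the cases $k\le2$.

Let $k\ge3$ and take a partition from Theorem~\ref{thm:gallai}.
If it has three parts, then one part is joined to the other two in a single color, and we merge those two.
Hence we may assume that it has either two parts or at least four.
In the first case, at least $k-1$ of the given colors do not occur between the parts, so by induction each part has at least $\max\{2^{k-1},2^{k-2}d+1\}$ vertices.
In the second case, at least $k-2$ of them do not occur between the parts, so each part has at least $\max\{2^{k-2},2^{k-3}d+1\}$ vertices.
Summing over the parts proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

In this section and the next, two $(p-1)$-sets are {\it linked} in a given color if they are the ends of a sequence of $(p-1)$-sets in which any two consecutive sets lie in a common edge of that color.
A color class is connected exactly when it is a covering and all $(p-1)$-sets are linked in it.

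\begin{claim}\label{clm:two}
For every $m\ge5$, there is a connected red--blue coloring of $K_m^{(3)}$.
\end{claim}

\begin{proof}
On $\ZZ_5$, color the five triples $\{j,j+1,j+2\}$ red and the five triples $\{j,j+2,j+4\}$ blue.
Each color class is a tight cycle covering all pairs.
To pass from $m$ to $m+1$, fix a Hamilton cycle $C$ of the complete graph on the old vertices and add a vertex $z$.
Color $zuv$ red if $uv$ is an edge of $C$, and blue otherwise.
In each color, every new pair $zu$ lies in an edge together with an old pair.
\end{proof}

Let $n\ge20$ and partition the vertex set into parts $U_i$, $i\in\ZZ_5$, each of size at least four.
Let $\infty$ be an auxiliary point.
By Claim~\ref{clm:two}, there is a connected red--blue coloring $c_i$ of the triples of $U_i+\infty$.
Color the edges of $K_n^{(3)}$ as follows.
\begin{itemize}
\item A triple inside $U_i$ keeps its color under $c_i$.
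\item A triple $uu'v$ with $u,u'\in U_i$ and $v\notin U_i\cup U_{i+2}$ receives the color $c_i(uu'\infty)$.
\item Every other triple is green.
\end{itemize}

\begin{claim}
No $4$-set is tricolored.
\end{claim}

\begin{proof}
We distinguish cases by how the $4$-set meets the parts.
If it lies in one part, then it has no green triple.
If it has exactly three vertices in one part, then it has either no green triple or three green triples.
If it has two vertices in each of two parts, then its four triples form two pairs of equal color.
If it consists of $u,u'\in U_i$ and one vertex from each of two other parts, then each of its triples is green or has color $c_i(uu'\infty)$.
If it meets four parts, then all its triples are green.
\end{proof}

\begin{claim}
All three color classes are connected.
\end{claim}

\begin{proof}
Let $P_i$ be the set of pairs that meet $U_i$ and are disjoint from $U_{i+2}$.
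For every $v\notin U_i\cup U_{i+2}$, the coloring of $U_i+v$ is a copy of $c_i$, and these copies share the pairs inside $U_i$.
Hence the pairs of $P_i$ are covered and mutually linked, both in red and in blue.
A pair between $U_i$ and $U_{i+1}$ belongs to $P_i\cap P_{i+1}$, and a pair between $U_i$ and $U_{i+2}$ belongs to $P_{i+2}$.
Thus the sets $P_i$ contain all pairs and consecutive ones intersect, so red and blue are connected.

Call a pair {\it crossing} if it meets two parts.
Every triple meeting three parts is green.
Hence two crossing pairs $uv$ and $uv'$ are linked in green: directly if $v$ and $v'$ lie in different parts, and otherwise through a pair $uz$ with $z$ in a third part.
The crossing pairs form a connected graph, so they are all linked in green.
Finally, a pair inside $U_i$ forms a green triple with any vertex of $U_{i+2}$, and this triple contains a crossing pair.
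\end{proof}

The last two claims prove Theorem~\ref{thm:three}.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:main}

\subsection{Construction of the lower bound}

The construction has two steps.
The first adds a background color and multiplies the number of vertices by $p$.

\begin{lemma}\label{lem:step}
Let $X$ be the disjoint union of sets $X_b$, $b\in\ZZ_p$.
If each $X_b$ has a graded $(k,d)$-coloring $c_b$, then $X$ has a graded $(k+1,d)$-coloring.
\end{lemma}

\begin{proof}
For $E\subseteq X$ with $2\le|E|\le p$, put
\[
c(E)=\begin{cases}
c_b(E\cap X_b)&\text{if $E$ is $b$-active},\\
k+1&\text{if $E$ is not active}.
\end{cases}
\]
This is well defined by Lemma~\ref{lem:cycle}(i) and (ii).

\medskip
\noindent{\bf Property (G1).}
Let $3\le|T|\le p+1$.
If no member of $\cD(T)$ is active, then they all have color $k+1$.
Otherwise, by Lemma~\ref{lem:cycle}(iv), all active members are $b$-active for the same $b$.
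Put $T_b=T\cap X_b$.

Suppose first that $T-x$ is $b$-active for some $x\in T_b$.
Then $|T_b|\ge3$, and all members of $\cD(T)$ are $b$-active.
Their intersections with $X_b$ belong to $\cD(T_b)$, so they receive at most two colors by (G1) for $c_b$.
If there is no such $x$, then every active member of $\cD(T)$ contains $T_b$ and has color $c_b(T_b)$.
The other members have color $k+1$, and again there are at most two colors.

\medskip
\noindent{\bf Property (G2).}
Let $1\le|S|\le p-1$ and let $b$ be the leader of $S$.
Then $S\cap X_b$ is nonempty.
By Lemma~\ref{lem:cycle}(iii),
\begin{equation}\label{eq:extend}
c(S+x)=\begin{cases}
c_b\bigl((S\cap X_b)+x\bigr)&\text{if }x\in X_b\setminus S,\\
k+1&\text{if }x\in X_{b+1}.
\end{cases}
\end{equation}
The first line and (G2) for $c_b$ give at least $d$ vertices for each color in $[k]$.
The second line gives $|X_{b+1}|\ge d$ vertices for color $k+1$, none of which lies in $S$.

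\medskip
\noindent{\bf Property (G3) for $i\le k$.}
Let $S$ have leader $b$, and suppose that some $y\in S$ lies outside $X_b$.
By \eqref{eq:extend}, there is $x\in X_b\setminus S$ such that $S+x$ is $b$-active and has color $i$.
Then $S\sim_iS+x-y$.
The set $S+x-y$ has leader $b$ by Lemma~\ref{lem:cycle}(ii), and it has fewer vertices outside $X_b$ than $S$ does.
Repeating this step, we may assume that $S\subseteq X_b$.
By Lemma~\ref{lem:cycle}(ii), $c$ agrees with $c_b$ on subsets of $X_b$, so (G3) for $c_b$ applies.

\medskip
\noindent{\bf Property (G3) for $i=k+1$.}
It suffices to show that every $S$ with $2\le|S|\le p-1$ is equivalent to a smaller set.
If $S$ is not active, then $c(S)=k+1$, and so $S\sim_{k+1}S-y$ for any $y\in S$.

Suppose that $S$ is $b$-active, so that its leader is $b$.
Choose $x\in X_{b+1}$ and $y\in S$, and put $T=S+x$ and $S'=T-y$.
By \eqref{eq:extend} we have $c(T)=k+1$, and hence $S\sim_{k+1}S'$.
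By Lemma~\ref{lem:cycle}(iv) applied to $T$, the set $S'$ is not $b'$-active for any $b'\ne b$.
Since $S'$ meets $X_{b+1}$ and $|S'|\le p-1$, Lemma~\ref{lem:cycle}(i) and (ii) show that it is not $b$-active either.
Thus $S'$ is not active, and the previous paragraph applies to it.
\end{proof}

The second step joins two graded colorings into a connected edge-coloring.

\begin{lemma}\label{lem:join}
Let $X$ and $Y$ be disjoint sets with graded $(k,d)$-colorings $c_X$ and $c_Y$.
Then the complete $p$-graph on $X\cup Y$ has a connected $k$-coloring with no tricolored $(p+1)$-set in which every $(p-1)$-set lies in at least $d$ edges of each color.
\end{lemma}

\begin{proof}
For a $p$-set $E$, put
\[
\chi(E)=\begin{cases}
c_X(E\cap X)&\text{if }|E\cap X|\ge2,\\
c_Y(E\cap Y)&\text{if }|E\cap X|\le1.
\end{cases}
\]
In the second case $|E\cap Y|\ge p-1\ge2$, so $\chi$ is well defined.
This is where the assumption $p\ge3$ is essential.

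Let $T$ be a $(p+1)$-set.
If $|T\cap X|\ge3$, then every edge in $T$ has the $c_X$-color of a member of $\cD(T\cap X)$.
If $|T\cap X|\le1$, then every edge in $T$ has the $c_Y$-color of a member of $\cD(T\cap Y)$.
If $|T\cap X|=2$, then every edge in $T$ has color $c_X(T\cap X)$ or $c_Y(T\cap Y)$.
By (G1), the set $T$ is not tricolored in any of these cases.

Let $S$ be a $(p-1)$-set.
Apply (G2) to $S\cap X$ in $X$ if $S$ meets $X$, and to $S$ in $Y$ otherwise.
In both cases $S$ lies in at least $d$ edges of each color.

It remains to show that all $(p-1)$-sets are linked in each color.
Fix a color $i$, and call a $(p-1)$-set a {\it hub} if it has exactly one vertex in $X$.

\begin{claim}
Every $(p-1)$-set $S$ is linked to a hub.
\end{claim}

\begin{proof}
Suppose first that $S$ meets $X$.
By (G3) for $c_X$, it is enough to prove the following: if $A=S\cap X$ and $A'$ are faces of a set $B\subseteq X$ with $c_X(B)=i$, then $S$ is linked to a $(p-1)$-set $S'$ with $S'\cap X=A'$.
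If $A=B-x$ with $x\in B$, put $E=S+x$.
If $A=B$, put $E=S+y$ for some $y\in Y\setminus S$, which exists because $|Y|\ge p$.
In both cases $E\cap X=B$, so $\chi(E)=i$.
If $A'=B-x'$ with $x'\in B$, take $S'=E-x'$.
If $A'=B$, then $|B|\le p-1$, so $E$ meets $Y$, and we obtain $S'$ by deleting a vertex of $E\cap Y$.

Now suppose that $S\subseteq Y$.
By (G3) for $c_Y$, there is a sequence of distinct sets $S=A_0,A_1,\dots,A_m$ with $|A_m|=1$ in which any two consecutive sets are faces of a common subset of $Y$ of color $i$.
Since $p-1\ge2$, there is a least index $j$ with $|A_{j+1}|<p-1$.
A set with two distinct faces of size $p-1$ has size $p$, and so is an edge.
Hence $S$ is linked to $A_j$.
The only set having both $A_j$ and a smaller set as faces is $A_j$ itself, so $c_Y(A_j)=i$.
For any $x\in X$, the edge $A_j+x$ therefore has color $i$, and it contains a hub.
\end{proof}

\begin{claim}
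Any two hubs are linked.
\end{claim}

\begin{proof}
A hub has the form $W+x$, where $x\in X$ and $W\subseteq Y$ has size $p-2\ge1$.

First fix $W$.
By (G2), there is $y\in Y\setminus W$ with $c_Y(W+y)=i$.
For every $x\in X$, the edge $W+y+x$ has color $i$.
Hence the hubs $W+x$, $x\in X$, are all linked to $W+y$, and so to each other.

Next fix $x$.
By (G2), there is $x'\in X-x$ with $c_X(\{x,x'\})=i$.
For every $(p-2)$-set $W\subseteq Y$, the edge $W+x+x'$ has color $i$.
If $|W\cap W'|=p-3$, then the edges $W+x+x'$ and $W'+x+x'$ share $p-1$ vertices, so $W+x$ is linked to $W'+x$.
Exchanging one vertex of $W$ at a time links all hubs that contain $x$.
\end{proof}

The two claims show that color $i$ is connected, which proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}(i):}
Put $m=\floor{n/(2p^{k-1})}\ge p$ and $d=m-p+1\ge1$.
Partition the $n$ vertices into $2p^{k-1}$ sets of size at least $m$.
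On each of them the constant coloring is a graded $(1,d)$-coloring.
Indeed, (G1) and (G2) are immediate, and (G3) holds because $S\sim_1S-x$ whenever $2\le|S|\le p-1$ and $x\in S$.

Group these sets into families of $p$ and apply Lemma~\ref{lem:step} to each family.
After $k-1$ such rounds, two sets remain, each with a graded $(k,d)$-coloring.
Lemma~\ref{lem:join} now gives the required coloring of $K_n^{(p)}$.\hfill$\square$

\subsection{Proof of the upper bound}

For an edge-coloring of $K_n^{(p)}$ and a $(p-2)$-set $R$, the {\it link graph} $L_R$ is the complete graph on the $n-p+2$ vertices outside $R$ in which $uv$ has the color of $R+u+v$.
A rainbow triangle $uvz$ in $L_R$ makes $R\cup\{u,v,z\}$ tricolored.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}(ii):}
Fix a $(p-2)$-set $R$.
There is no tricolored $(p+1)$-set, so the coloring of $L_R$ is a Gallai coloring.
The hypothesis applied to $R+u$ shows that every vertex $u$ of $L_R$ is incident with at least $d$ edges of each of the $k$ colors.
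The result follows from Lemma~\ref{lem:degree}.\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}:}
For the lower bound, apply Theorem~\ref{thm:main}(i) with $k=\floor{\log_p(n/2)}$.
Every connected coloring is covering, so the upper bound follows from Theorem~\ref{thm:main}(ii) with $d=1$.\hfill$\square$

\section{Concluding and further problems}\label{sec:end}

We have shown that Conjecture~\ref{conj} fails for every $p\ge3$, and that $\kappa_p(n)=\Theta(\log n)$ for each such $p$.

In connection with Theorem~\ref{thm:LT}(i), Leader and Tan record a suggestion of Thomass\'e to use a topological notion of connectedness instead.
For tricolored sets, the link argument shows that this does restore Gallai's conclusion.
For a $p$-graph $G$, let $\Delta(G)$ be the simplicial complex formed by all subsets of its edges.

\begin{proposition}
Let $n\ge p\ge3$. Suppose that in an edge-coloring of $K_n^{(p)}$ there are three color classes $G$ that are coverings and satisfy $H^{p-2}(\Delta(G);\mathbb F_2)=0$.
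Then some $(p+1)$-set is tricolored.
\end{proposition}

\begin{proof}
Suppose not, and fix a $(p-2)$-set $R$.
By Theorem~\ref{thm:gallai}, the vertices of $L_R$ split into nonempty sets $A$ and $B$ such that one of the three classes, say $G$, has no edge $R+a+b$ with $a\in A$ and $b\in B$.
Let $f$ be the cochain that equals $1$ on the sets $R+a$, $a\in A$, and $0$ on all other $(p-1)$-sets.
The sum of $f$ over the $(p-1)$-subsets of a $p$-set is odd exactly when that $p$-set has the form $R+a+b$.
Hence $f$ is a cocycle of $\Delta(G)$.
Since $G$ is a covering, a coboundary has even sum on every $p$-set.
Thus $f$ is not a coboundary, a contradiction.
\end{proof}

For $p=3$, this applies in particular to three coverings whose complexes are simply connected.

Corollary~\ref{cor} leaves the base of the logarithm undetermined, even for $p=3$.

\begin{problem}
Is $\kappa_3(n)=(1+o(1))\log_3n$?
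\end{problem}

For three colors, Theorem~\ref{thm:main}(i) gives minimum codegree about $n/(2p^2)$ in each color, while (ii) gives an upper bound of about $n/4$ for every $p$.

\begin{problem}
Let $\delta>0$. If $p$ is sufficiently large, must every $3$-coloring of $K_n^{(p)}$ in which each $(p-1)$-set lies in at least $\delta n$ edges of each color have a tricolored $(p+1)$-set?
\end{problem}

\end{document}
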